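\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{0}}
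\newcommand{\ir}{\mathrm{ir}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}

\title{Symplectic unfolding of moduli spaces of meromorphic
$G$-connections on $\mathbb{P}^1$ and Oshima's conjecture for orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiroe deformed each moduli space of irreducible meromorphic $G$-connections on $\mathbb{P}^1$ with unramified irregular singularities into an open part of a moduli space of Fuchsian connections. We construct a smooth algebraic symplectic family, over an explicit Zariski open base, whose fibers are the entire unfolded moduli spaces. Once reducible connections are admitted, it contains the constant family as an open substack. In particular, the irregular moduli space is symplectically isomorphic to an explicit open subset of its generic Fuchsian unfolding.

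This open subset need not be dense, and it can be empty when the Fuchsian space is not. We deduce that Oshima's conjecture, as stated by Hiroe for reductive groups, is false for $\SO_n$ for every $n\ge 13$. For even $n$ all local data in the counterexamples are semisimple. We prove a corrected form of the conjecture for all reductive groups, and show that each simple group has only finitely many exceptions to the original form.
\end{abstract}

\tableofcontents

\section{Introduction}
An unramified irregular singular point can be pulled apart into simple poles. Hiroe \cite{Hir} showed that this operation deforms the moduli spaces of connections on the trivial $G$-bundle over $\mathbb{P}^1$. In this paper we determine how the irregular moduli space is related to the unfolded ones, and when the operation can be reversed.

\subsection{Unfolding of canonical forms}
Let $G$ be a connected complex reductive group with a maximal torus $T$, and put $\g_{\mathrm{ss}}=[\g,\g]$. An \emph{unramified canonical form} is an element
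\[
H=\frac{H_k}{z^{k+1}}+\cdots+\frac{H_1}{z^2}+\frac{H_{\mathrm{res}}}{z},
\qquad H_{\mathrm{res}}=H_0+J,
\]
where $H_0,\dots,H_k\in\mathfrak{t}$ and $J$ is a nilpotent element commuting with all $H_i$. Its \emph{truncated orbit} $\OO_H$ is its adjoint $G(\C[\![z]\!])$-orbit in $\g(\!(z)\!)/\g[\![z]\!]$. We put $L_i=Z_G(H_i,\dots,H_k)$ and $L_{k+1}=G$.

For $\bc=(c_0,\dots,c_k)\in\C^{k+1}$ let $p_i=(z-c_0)\cdots(z-c_i)$. The \emph{unfolding} of $H$ is
\[
H(\bc)=\frac{H_k}{p_k}+\cdots+\frac{H_1}{p_1}+\frac{H_{\mathrm{res}}}{p_0}.
\]
Its principal parts form a collection of canonical forms. For a root $\alpha$ which is not a root of $L_1$, let $d=d(\alpha)\ge1$ be the largest index with $\alpha(H_d)\ne0$, and define the polynomial $f_\alpha(z)=\sum_{i=0}^{d}\alpha(H_i)\,p_d/p_i$. Then
\[
\B_H=\{\bc\mid f_\alpha(c_j)\neq0\text{ for all such }\alpha\text{ and }0\le j\le d(\alpha)\}
\]
is a Zariski open neighborhood of $\bz$.

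Suppose that $\bc\in\B_H$ has distinct entries. The residue of $H(\bc)$ is $t_0+J$ at $c_0$ and $t_j$ at $c_j$ for $j\ge1$, where
\begin{equation}\label{eq:t}
t_j=\sum_{i=j}^k\frac{H_i}{p_i'(c_j)},\qquad \sum_{j=0}^k t_j=H_0 .
\end{equation}
Since $\alpha(t_j)=f_\alpha(c_j)/p'_{d(\alpha)}(c_j)$ for $j\le d(\alpha)$, we have $Z_G(t_j)=L_j$. Fix parabolic subgroups $P_1\subset\cdots\subset P_k$ with Levi subgroups $L_1,\dots,L_k$, and let $P_j^-$ be their opposites.

\begin{df}[Transverse tuples]
Let $A_0,\dots,A_k\in\g$ have semisimple parts $\Ad(g_j)t_j$. We call the tuple \emph{transverse} if $g_0^{-1}g_j\in P_j^-P_j$ for $j=1,\dots,k$. This is an open condition, and it does not depend on the choice of the $g_j$.
\end{df}

\subsection{Statement of the main theorem}
Let $|D|\subset\C$ be a finite set. Let $\bH=(H^{(a)})_{a\in|D|}$ be a collection of canonical forms in the coordinates $z-a$, with $\sum_aH^{(a)}_{\mathrm{res}}\in\g_{\mathrm{ss}}$. The moduli space of connections of type $\bH$ is the quotient stack
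\[
\M_\bH=\Big[\Big\{(A^{(a)})\in\prod_a\OO_{H^{(a)}}\ \Big|\ \sum_a\res A^{(a)}=0\Big\}\Big/G_{\mathrm{ad}}\Big],
\qquad G_{\mathrm{ad}}=G/Z(G).
\]
A connection is \emph{irreducible} if no proper parabolic subalgebra contains all its coefficients. Such connections form an open substack $\M^\ir_\bH$, which is a symplectic orbifold. By an orbifold we mean a smooth separated Deligne--Mumford stack.

Let $\B\subset\prod_a\B_{H^{(a)}}$ be the open set on which poles coming from different points of $|D|$ do not collide. Let $\B^\reg\subset\B$ be the open set on which all poles are simple. For $\bc\in\B^\reg$, a connection of type $\bH(\bc)$ is called \emph{transverse} if, for each $a$, its residues at the poles coming from $a$ form a transverse tuple.

\begin{thm}\label{thm:main}
There are an algebraic stack $\M\to\B$ and a morphism $\Upsilon\colon\M_\bH\times\B\to\M$ over $\B$ with the following properties.
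\begin{enumerate}
\item The fiber of $\M$ at every $\bc\in\B$ is the whole of $\M_{\bH(\bc)}$. The irreducible connections form an orbifold $\M^\ir$ which is smooth over $\B$. The symplectic forms of its fibers form an algebraic relative symplectic form.
\item The morphism $\Upsilon$ is an open immersion, and $\Upsilon_\bz$ is the identity. Each $\Upsilon_\bc$ is induced by a symplectic open immersion between products of truncated orbits. For $\bc\in\B^\reg$ its image consists exactly of the transverse connections.
\item If $\Upsilon_\bc(\nabla)$ is irreducible for some $\bc\in\B$, then $\nabla$ is irreducible.
\item Choose the parabolic subgroups as in Section \ref{sec:irr}, and let $\B^\gen\subset\B^\reg$ be the complement of the finitely many hypersurfaces defined there. For every $\bc\in\B^\gen$, the map $\Upsilon_\bc$ is an isomorphism of symplectic orbifolds
\[
\M^\ir_\bH\xrightarrow{\ \sim\ }\{\nabla\in\M^\ir_{\bH(\bc)}\mid\nabla\text{ is transverse}\}.
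\]
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{Hir} the family is holomorphic, its base is an unspecified neighborhood of $\bz$, and its fibers are open parts of the spaces $\M^\ir_{\bH(\bc)}$. That theorem follows from assertion 1 by restricting to the image of $\M^\ir\to\B$. If $\M_\bH^\ir\ne\emptyset$, this image is Zariski open and contains $\{\bz\}\cup\B^\gen$.

Let us comment on earlier work. Inaba \cite{Ina} constructed a one-parameter unfolding for $\GL_n$ and generic irregular singularities. Gaiur, Mazzocco and Rubtsov \cite{GMR} studied confluence at the level of Poisson structures. The description of $\OO_H$ as a Hamiltonian reduction, which is the case $\bc=\bz$ of Section \ref{sec:map}, goes back to Boalch \cite{Boa}, Hiroe--Yamakawa \cite{HY} and Yamakawa \cite{Yam}. Our coordinates are a variant of the triangular coordinates of \cite{Hir}.

The closest results to assertions 2--4 are the following two. Hiroe and Yamakawa \cite{HY2} constructed Poisson maps from wild to tame character varieties, and proved them birational when both varieties are irreducible and have stable points. Our $\Upsilon_\bc$ is an additive counterpart of their map. Chaffe, Rembado and Yamakawa \cite{CRY}, in proving flatness of moment maps for semisimple formal residues, gave Darboux coordinates on truncated orbits and used unfolding to embed spaces of irregular connections in spaces of Fuchsian residues. The applications below depend on having the embedding in a family through $\bc=\bz$, on knowing its exact image, and on controlling irreducibility.

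\subsection{Oshima's conjecture}
The \emph{spectral type} of $H$ is the conjugacy class of $(L_0\subset\cdots\subset L_k;J)$. A collection $\bS$ of spectral types is \emph{irreducibly realizable} if $\M^\ir_\bH\ne\emptyset$ for some $\bH$ of type $\bS$. Its \emph{finest unfolding} $\bS^\reg$ is obtained by replacing each member by the regular singular types $(L_0;J),(L_1;0),\dots,(L_k;0)$.

\begin{conj}[{Oshima \cite{Osh} for $\GL_n$; \cite[Conjecture 1.6]{Hir} for reductive $G$}]\label{conj}
A collection $\bS$ is irreducibly realizable if and only if $\bS^\reg$ is.
\end{conj}

The statement in \cite{Hir} has a third condition, versal realizability, which is shown there to be equivalent to the first. Hiroe proved the ``only if'' part for all $G$ in \cite{Hir}, and the ``if'' part for $\GL_n$ in \cite{Hir2}. The equivalence for $\GL_n$ underlies Oshima's recent classification \cite{Osh2}. Theorem \ref{thm:main} gives the form of the statement which holds for every $G$.

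\begin{thm}[Theorem \ref{thm:crit} and Proposition \ref{prop:finite}]
A collection $\bS$ is irreducibly realizable if and only if $\bS^\reg$ has a transverse irreducible realization. For a fixed simple group $G$, Conjecture \ref{conj} has at most finitely many exceptions.
\end{thm}

The transversality condition cannot be omitted.

\begin{thm}\label{thm:counter}
Conjecture \ref{conj} is false for $G=\SO_n$ for every $n\ge13$. There is a counterexample with one irregular and two regular singular points, and for even $n$ all its nilpotent parts are zero.
\end{thm}

Even when the irregular moduli space is nonempty, unfolding need not be birational.

\begin{thm}\label{thm:dense}
Let $G=\SO_n$ with $n\ge21$. There are $\bH$ and $\bc\in\B^\reg$ such that $\M^\ir_{\bH(\bc)}$ contains a transverse connection, so that $\M_\bH^\ir\ne\emptyset$, and also has a connected component containing no transverse connection.
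\end{thm}

The Fuchsian fibers of the particular family built in \cite[Sections 10--11]{Hir} consist of transverse connections. So they are open in $\M^\ir_{\bH(\bc)}$, but not always dense as asserted there. The family $\M^\ir$ supplies the missing components. We do not decide here whether Conjecture \ref{conj} holds for the symplectic groups, the exceptional groups or the remaining small orthogonal groups.

\section{Deformation of truncated orbits}
In this section and the next we fix one canonical form $H$.

\subsection{Notation}
Let $\langle\,,\rangle$ be the trace form of a faithful representation of $G$, and let $\res$ denote the sum of the residues at all finite poles. Put
\[
G_\bc=G(\C[z]/(p_k)),\qquad E_\bc=\g\otimes p_k^{-1}\C[z]/\C[z].
\]
The pairing $\res\langle\,,\rangle$ identifies $E_\bc$ with the dual of the Lie algebra of $G_\bc$. The groups $G_\bc$ form a smooth affine group scheme $\mathcal{G}$ over $\B_H$, namely a Weil restriction of $G$. It acts on the vector bundle $\mathcal{E}$ with fibers $E_\bc$, which we trivialize by the basis $1/p_0,\dots,1/p_k$.

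By the Chinese remainder theorem, the coadjoint orbit $\OO_{H(\bc)}=\Ad(G_\bc)H(\bc)$ is the product of the truncated orbits of the principal parts of $H(\bc)$. We normalize its symplectic form $\omega$ so that its pullback to $G_\bc$ is $d\res\langle H(\bc),h^{-1}dh\rangle$. Then for maps $\xi$ into the orbit and $h$ into $G_\bc$ we have
\begin{equation}\label{eq:kks}
(\Ad(h)\xi)^*\omega=\xi^*\omega+d\res\langle\xi,h^{-1}dh\rangle .
\end{equation}

Let $\fu_j$ and $\fn_j$ be the Lie algebras of the unipotent radicals of $P_j$ and $P_j^-$. Let $\g^{(d)}=\fu^{(d)}\oplus\fn^{(d)}$ be the sum of the root spaces with $d(\alpha)=d$, so that
\[
\g=\fl_1\oplus\bigoplus_{d=1}^k\g^{(d)},\qquad
\fu_j=\bigoplus_{d\ge j}\fu^{(d)},\qquad \fn_j=\bigoplus_{d\ge j}\fn^{(d)}.
\]
Put $\cO=\Ad(L_1)H_{\mathrm{res}}$, and for $\eta\in\fl_1$ put $H_\eta=\sum_{i\ge1}H_i/p_i+\eta/p_0\in E_\bc$.

\begin{lem}\label{lem:ad}
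Let $\bc\in\B_H$ and $\eta\in\cO$. The map $Z\mapsto[Z,H_\eta]$ induces isomorphisms of $\C[z]$-modules
\[
\g^{(d)}\otimes\C[z]/(p_d)\xrightarrow{\ \sim\ }\g^{(d)}\otimes p_d^{-1}\C[z]/\C[z]
\]
which respect $\fu^{(d)}$ and $\fn^{(d)}$. It sends $Z\in\fl_1[z]$ to $[Z(c_0),\eta]/p_0$.
\end{lem}
\begin{proof}
The $H_i$ with $i>d$ centralize $\g^{(d)}$. So $p_d\ad H_\eta$ acts on $\g^{(d)}[z]$ by a polynomial matrix. Its determinant is $\prod_{d(\alpha)=d}f_\alpha$, which is prime to $p_d$. The other assertions hold because $H_1,\dots,H_k$ are central in $\fl_1$, and $\fl_1$ normalizes $\fu^{(d)}$ and $\fn^{(d)}$.
\end{proof}

\subsection{The family of whole orbits}
\begin{prop}\label{prop:family}
There are a variety $\OO$, smooth over $\B_H$, and a $\mathcal{G}$-equivariant monomorphism $\OO\to\mathcal{E}$ which identifies each fiber with $\OO_{H(\bc)}$. The forms $\omega$ give an algebraic relative symplectic form on $\OO$.
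\end{prop}
\begin{proof}
Let $\mathcal{S}\subset\mathcal{G}$ be the stabilizer of the section $\bc\mapsto H(\bc)$. We show that it is smooth over $\B_H$. By Lemma \ref{lem:ad} the Lie algebras of its fibers have constant dimension, so they form a vector bundle $\mathfrak{s}$.

We use the following fact \cite[Lemma 3.3]{Yam}, \cite[Proposition 3.4]{Hir}.
\begin{itemize}
\item[$(*)$] The stabilizer of a canonical form in the truncated current group is the semidirect product of the centralizer in $G$ of its coefficients and a connected unipotent group.
\end{itemize}
At a pole of $H(\bc)$ other than $c_0$ the coefficients lie in $\mathfrak{t}$, so this centralizer is connected. At $c_0$, every root outside $L_1$ is nonzero on the semisimple part of some coefficient, because $f_\alpha(c_0)\ne0$. So there the centralizer lies in $L_1$ and equals $Z_{L_1}(H_{\mathrm{res}})$.

Hence $\mathcal{S}_\bc$ is generated by the constant subgroup $Z_{L_1}(H_{\mathrm{res}})$ and $\exp\mathfrak{s}_\bc$. Every point of $\mathcal{S}$ therefore lies on a local holomorphic section $\sigma$. The map $(\bc,Z)\mapsto\sigma(\bc)e^Z$ from $\mathfrak{s}$ to $\mathcal{S}$ is an immersion near the zero section, while the tangent spaces of $\mathcal{S}$ have dimension at most $\dim\B_H+\operatorname{rank}\mathfrak{s}$. Thus $\mathcal{S}$ is smooth over $\B_H$.

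The quotient $\OO=\mathcal{G}/\mathcal{S}$ is then an algebraic space, smooth and of finite type over $\B_H$ \cite{Art}. The orbit map is a monomorphism $\OO\to\mathcal{E}$. It is separated and quasi-finite, so $\OO$ is a separated scheme \cite{Knu}. The relative form $d\res\langle H(\bc),h^{-1}dh\rangle$ on $\mathcal{G}$ descends to $\OO$.
\end{proof}

\section{The unfolding map}\label{sec:map}
We embed the constant family $\OO_H\times\B_H$ in $\OO$ without changing the total residue. For $k=0$ the embedding is the translation of the pole, so we assume $k\ge1$.

\subsection{Triangular coordinates}
Put $q_i=p_i/p_0$ and
\[
\fx=\bigoplus_{i=2}^k\fn_i,\qquad
\fV=\Big\{\sum_{i=1}^k\frac{\nu_i}{q_i}\ \Big|\ \nu_i\in\fu_i\Big\}
=\bigoplus_d\fu^{(d)}\otimes q_d^{-1}\C[z]/\C[z].
\]
To $x=(x_i)\in\fx$, $\eta\in\fl_1$, $y\in\fn_1$ and $\nu=(\nu_i)\in\prod_{i=1}^k\fu_i$ we attach
\[
\gamma=\exp\Big(\sum_{i=2}^kx_iq_{i-1}\Big)\in G(\C[z]),\qquad
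\xi=H_\eta+\frac{y}{p_0}+\sum_{i=1}^k\frac{\nu_i}{q_i}\in E_\bc,
\]
\[
X=\res(\Ad(\gamma)\xi)\in\g,\qquad
\theta=\res\langle\xi,\gamma^{-1}d\gamma\rangle\in\fx^*.
\]
Here $d$ is the differential in $x$. Define $\mu(x,\theta)\in\fl_1$ by $\langle\mu(x,\theta),Z\rangle=\theta([Z,x])$ for $Z\in\fl_1$.

\begin{lem}\label{lem:coord}
The map $(x,\eta,y,\nu)\mapsto(X,x,\theta)$ is an $L_1$-equivariant isomorphism onto $\g\times T^*\fx$. It and its inverse are polynomial in all variables, including $\bc$. Moreover
\begin{equation}\label{eq:eta}
\eta=\mathrm{pr}_{\fl_1}X-\mu(x,\theta).
\end{equation}
\end{lem}
\begin{proof}
Equivariance is clear. Since $\gamma^{-1}d\gamma$ takes values in $\fn_1\otimes q_1\C[z]$, the covector $\theta$ depends only on $x$ and $(\nu_2,\dots,\nu_k)$, and is linear in the latter. At $x=0$ we have $\theta=\sum_{i\ge2}\langle\nu_i,dx_i\rangle$, because $\res(q_{j-1}/q_i)=\delta_{ij}$. The determinant of the linear map $(\nu_2,\dots,\nu_k)\mapsto\theta$ is a $T$-invariant polynomial in $x$. A cocharacter of $T$ contracts $\fx$ to $0$, so this determinant is $1$. Thus $(x,\theta)$ determines $\nu_2,\dots,\nu_k$ polynomially.

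For $Z\in\fl_1$, the value of $\gamma^{-1}d\gamma$ on the vector $[Z,x]$ is $\Ad(\gamma^{-1})Z-Z$. Hence $\langle X,Z\rangle=\langle\eta,Z\rangle+\theta([Z,x])$, which is \eqref{eq:eta}. Finally, since $\gamma(c_1)=1$, the element $X$ is the sum of $\Ad(\gamma(c_0))y+\nu_1$ and terms independent of $y$ and $\nu_1$. So the components of $X$ in $\fn_1$ and $\fu_1$ determine $y$ and $\nu_1$.
\end{proof}

Put $\widehat\X=G\times_{L_1}(\g\times T^*\fx)$. Let $\X\subset\overline\X\subset\widehat\X$ be the subvarieties on which the element \eqref{eq:eta} lies in $\cO$ and in its closure $\overline\cO$, respectively. None of these depends on $\bc$, and $\X$ is smooth and irreducible. By Lemma \ref{lem:coord} we obtain $G$-equivariant morphisms
\begin{equation}\label{eq:Phi}
\Phi_\bc\colon\widehat\X\to E_\bc,\quad[g,X,x,\theta]\mapsto\Ad(g\gamma)\xi,
\qquad\text{with}\quad\res\Phi_\bc=\Ad(g)X.
\end{equation}
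They depend polynomially on $\bc$.

\begin{lem}\label{lem:form}
The maps $\Phi_\bc$ define a morphism $\Phi\colon\X\times\B_H\to\OO$, and the form $\Phi_\bc^*\omega$ does not depend on $\bc$.
\end{lem}
\begin{proof}
For $\nu_i'\in\fu_i$ and $y'_d\in\fn^{(d)}$ put $U=\sum_{i=1}^k\nu'_ip_{i-1}$ and $Y=\sum_dy'_dq_d$. The space $\fV$ is stable under $\ad U$, since each $\fu_i$ is an ideal of $\fu_1$. It is also stable under $\ad Y$. Indeed $[y'_dq_d,\nu_i/q_i]$ is a polynomial if $i\le d$, and $y_d'\in\fl_i$ normalizes $\fu_i$ if $i>d$. By Lemma \ref{lem:ad} we have polynomial maps
\[
\nu'\mapsto\Ad(e^U)H_\eta-H_\eta\in\fV,\qquad
y'\mapsto\Ad(e^Y)H_\eta-H_\eta\in p_0^{-1}\fn_1,
\]
and their linear parts are invertible. They are equivariant under a central cocharacter of $L_1$ with positive weights on $\fu_1$ and negative weights on $\fn_1$. So they are triangular with respect to the weights, and have inverses which are regular in $(\bc,\eta)\in\B_H\times\cO$ as well. Solving first for $y'$ and then for $\nu'$, we can write $\xi=\Ad(e^Ye^U)H_\eta$ with $Y$ and $U$ regular in all variables. On the smooth cover where $\eta=\Ad(l)H_{\mathrm{res}}$, $l\in L_1$, the map $\Phi$ thus lifts to $\mathcal{G}$. Hence it factors through $\OO$.

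We apply \eqref{eq:kks} repeatedly. The map $\eta\mapsto H_\eta$ pulls $\omega$ back to the symplectic form $\omega_\cO$ of $\cO$. The factor $e^U$ contributes nothing, because $\fl_1\perp\fu_1$. The form $e^{-Y}de^Y$ takes values in the Lie algebra $\bigoplus_d\fn^{(d)}\otimes q_d\C[z]$, which annihilates $H_\eta+\fV$. So $e^Y$ contributes nothing either, and $\xi^*\omega=\omega_\cO$. The factor $g\gamma$ now gives
\[
\Phi_\bc^*\omega=\omega_\cO+d\langle X,g^{-1}dg\rangle+d(\theta\,dx).\qedhere
\]
\end{proof}

\subsection{The Fuchsian fibers and the central fiber}
\begin{lem}\label{lem:fuchs}
Let $\bc\in\B_H$ have distinct entries. Put $\mathcal{C}_0=\Ad(G)(t_0+J)$ and $\mathcal{C}_j=\Ad(G)t_j$ for $j\ge1$. Then $\Phi_\bc$ maps $\overline\X$ isomorphically onto the set of transverse tuples in $\overline{\mathcal{C}}_0\times\mathcal{C}_1\times\cdots\times\mathcal{C}_k$, and $\X$ onto those with $A_0\in\mathcal{C}_0$.
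\end{lem}
\begin{proof}
The semisimple part is a polynomial in $A_0$ on $\overline{\mathcal{C}}_0$. So we have morphisms $\phi_0\colon\overline{\mathcal{C}}_0\to G/P_1^-$ and $\phi_j\colon\mathcal{C}_j\to G/P_j$, which send an element with semisimple part $\Ad(g_j)t_j$ to the coset of $g_j$. Their fibers over the base points are $(t_0-H_0)+\overline\cO+\fn_1$ and $t_j+\fu_j$. The residues of $\xi$ are
\[
\xi_0=(t_0-H_0)+\eta+y,\qquad \xi_j=t_j+\sum_{i\ge j}\nu_i/q_i'(c_j)\quad(j\ge1),
\]
so $(\eta,y,\nu)$ are coordinates on the product of these fibers. The residues of $\Phi_\bc$ are $A_j=\Ad(g\gamma(c_j))\xi_j$. As $\gamma(c_j)\in\exp\fn_1$, they form a transverse tuple.

Conversely, take a transverse tuple. There is a unique coset $gL_1$ with $\phi_0(A_0)=gP_1^-$ and $\phi_1(A_1)=gP_1$. We may assume $g=1$. Then $\phi_j(A_j)$ lies in the big cell of $G/P_j$, on which $N_j=\exp\fn_j$ acts simply transitively. The element $\gamma(c_j)$ depends only on $x_2,\dots,x_j$. As $x_j$ varies, it runs bijectively over a coset of the normal subgroup $N_j\subset N_1$. So the equations $\gamma(c_j)P_j=\phi_j(A_j)$ determine $x_2,\dots,x_k$ successively, and then $\xi_j=\Ad(\gamma(c_j))^{-1}A_j$. This is the inverse morphism.
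\end{proof}

\begin{prop}\label{prop:open}
The morphism $\Phi\colon\X\times\B_H\to\OO$ is an open immersion, and $\Phi_\bz(\X)=\OO_H$. Moreover $\Phi_\bz\colon\widehat\X\to E_\bz$ is a closed immersion.
\end{prop}
\begin{proof}
By Lemma \ref{lem:fuchs}, $\Phi_\bc|_\X$ is an open immersion when the $c_j$ are distinct. So the form in Lemma \ref{lem:form} is nondegenerate, and $\dim\X$ is the dimension of the fibers of $\OO$. Hence $\Phi$ is \'etale everywhere. It is injective on a dense open set, so it is an open immersion by Zariski's main theorem.

Now let $\bc=\bz$ and fix $\eta\in\cO$. The elements $\gamma$, $e^Y$ and $e^U$ lie in the unipotent group $K=\ker(G_\bz\to G)$. So $(x,y,\nu)\mapsto\Ad(\gamma)\xi$ is an injective morphism from an affine space of dimension $\sum_dd\dim\g^{(d)}$ to the orbit $\Ad(K)H_\eta$. This orbit is an affine space, and it has the same dimension by Lemma \ref{lem:ad}. By the Ax--Grothendieck theorem the morphism is surjective. Since $G_\bz=GK$, we get $\Phi_\bz(\X)=\OO_H$.

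Let $\bar H$ be the class of $H$ in $E_\bz/z^{-1}\g$. It is fixed by the maximal torus $T$ of $G_\bz$. So its orbit under a Borel subgroup containing $T$ is an orbit of a unipotent group, and is closed. Hence its $G_\bz$-orbit is closed. The preimage $\widehat\OO\subset E_\bz$ of this orbit is a smooth closed subvariety. Every element of $H+z^{-1}\g$ is of the form $\xi$. Applying what we have proved to all $L_1$-orbits in $\fl_1$, we see that $\widehat\OO$ is the union of the orbits $\OO_{H_\eta}$, $\eta\in\fl_1$, and that $\Phi_\bz$ maps the part of $\widehat\X$ over $\Ad(L_1)\eta$ bijectively onto $\OO_{H_\eta}$.

The stabilizer of $\bar H$ is connected, by $(*)$ applied to $zH$. Its Lie algebra is the image of $\fl_1[z]+\sum_d\g^{(d)}\otimes z^d\C[z]$. So its action on $H+z^{-1}\g$ preserves the $L_1$-orbit of the $\fl_1$-component of the residue. Thus distinct $L_1$-orbits give distinct $\OO_{H_\eta}$. Therefore $\Phi_\bz\colon\widehat\X\to\widehat\OO$ is a bijective morphism of smooth irreducible varieties, hence an isomorphism.
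\end{proof}

\section{Deformation of moduli spaces of $G$-connections}
We add a superscript $(a)$ to the objects attached to $H^{(a)}$, and omit it when no confusion can arise.

\subsection{Construction of the family}
\begin{proof}[Proof of Theorem \ref{thm:main}, assertions 1--3]
Consider the morphism $\sum_a\res$ on the restriction of $\prod_a\OO^{(a)}$ to $\B$. On each fiber it is the moment map of $G$. It takes values in $\g_{\mathrm{ss}}$, because its central component is constant on orbits and $\res H(\bc)=H_{\mathrm{res}}$. Let $\mathcal{Z}$ be its zero scheme, and put $\M=[\mathcal{Z}/G_{\mathrm{ad}}]$. By Proposition \ref{prop:family} the fiber of $\M$ at $\bc$ is $\M_{\bH(\bc)}$.

The coefficients in the bases $1/p_i$ give an equivariant morphism $\mathcal{Z}\to\g^N$, where $N$ is their number. They span the same subspace of $\g$ as the partial fraction coefficients. The irreducible tuples in $\g^N$ are the stable points for $G_{\mathrm{ad}}$ \cite[Section 7.3]{Hir}. So their preimage $\mathcal{Z}^\ir$ is open, and $G_{\mathrm{ad}}$ acts on it properly with finite stabilizers. At a point with finite stabilizer the moment map of a fiber is a submersion onto $\g_{\mathrm{ss}}$. Hence $\mathcal{Z}^\ir$ is smooth over $\B$, and fiberwise symplectic reduction gives assertion 1.

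The product of the maps $\Phi_\bc\circ\Phi_\bz^{-1}$ is a $G$-equivariant open immersion of the constant family, by Proposition \ref{prop:open}. It is symplectic on fibers by Lemma \ref{lem:form}, and it preserves the moment map by \eqref{eq:Phi}. We let $\Upsilon$ be the induced morphism. With Lemma \ref{lem:fuchs} this gives assertion 2.

A connection $\nabla$ is reducible if and only if $\lim_{t\to0}\Ad(\lambda(t))\nabla$ exists for some noncentral cocharacter $\lambda$ of $G$. Since $\Phi_\bz$ is a closed immersion on $\widehat\X$, the corresponding limit then exists in $\prod_a\widehat\X^{(a)}$. Applying $\Phi_\bc$, we see that $\Upsilon_\bc(\nabla)$ is reducible. This is assertion 3.
\end{proof}

\subsection{Preservation of irreducibility}\label{sec:irr}
So far the nested parabolic subgroups were arbitrary. We now choose them at each $a\in|D|$. Take an $\mathbb{R}$-linear map $\ell\colon\C\to\mathbb{R}$ which kills no nonzero number $\alpha(H_i)$. Let $h_i\in X_*(T)\otimes\mathbb{R}$ be the image of $H_i$ under $1\otimes\ell$, and put $\sigma_j=\sum_{i\ge j}R^ih_i$ with $R\gg0$. Then $\alpha(\sigma_j)=0$ for the roots of $L_j$, and for the other roots $\alpha(\sigma_j)$ has the sign of $\alpha(h_{d(\alpha)})\ne0$. We let $P_j$ be the parabolic subgroup whose roots satisfy $\alpha(\sigma_j)\ge0$.

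Fix a finite Weyl-invariant set $\Lambda\subset X_*(T)$ such that every maximal proper parabolic subgroup is defined by a conjugate of an element of $\Lambda$. For every choice of elements $\lambda^{(a)}_j\in\Lambda$ consider the regular function
\begin{equation}\label{eq:reson}
\sum_{a}\sum_j\big\langle\lambda_j^{(a)},t_j^{(a)}(\bc)\big\rangle
\end{equation}
on $\B^\reg$. We define $\B^\gen$ by removing the zero sets of those functions \eqref{eq:reson} which do not vanish identically.

\begin{proof}[Proof of Theorem \ref{thm:main}, assertion 4]
Let $\bc\in\B^\gen$, and suppose that $\Upsilon_\bc(\nabla)$ is reducible. We must show that $\nabla$ is reducible. Let $A_j^{(a)}$ be the residues of $\Upsilon_\bc(\nabla)$. They have limits $\bar A^{(a)}_j$ under a noncentral cocharacter $\lambda$ conjugate to an element of $\Lambda$. It suffices to show that these limits are transverse. Indeed, the limit then exists in $\prod_a\overline\X^{(a)}$ by Lemma \ref{lem:fuchs}, and we can apply $\Phi_\bz$.

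Since $\lambda$ centralizes $\bar A_j$, we may write the semisimple part of $\bar A_j$ as $\Ad(\bar g_j)t_j$ with $\lambda_j=\bar g_j^{-1}\lambda\bar g_j\in\Lambda$. Pairing $\sum_{a,j}\bar A_j^{(a)}=0$ with $\lambda$ shows that the function \eqref{eq:reson} vanishes at $\bc$. Hence it vanishes identically. By \eqref{eq:t} it equals
\[
\sum_a\Big(\langle\lambda_0,H_0\rangle+\sum_{1\le j\le i}\frac{\langle\lambda_j-\lambda_0,H_i\rangle}{p_i'(c_j)}\Big).
\]
The function $1/p_i'(c_j)$ is homogeneous of degree $-i$. Among the functions of that degree which occur here, it is the only one with a pole along $c^{(a)}_j=c^{(a)}_0$. So $\langle\lambda_j-\lambda_0,H_i\rangle=0$ for $i\ge j\ge1$. The trace form is integral on $X_*(T)$, so $\langle\lambda_j-\lambda_0,\sigma_j\rangle=0$.

Fix $a$ and $j\ge1$. Approximate $\sigma_j$ by a rational point of the center of $\fl_j$ orthogonal to $\lambda_j-\lambda_0$, and clear denominators. Through the trace form this gives a character $\chi$ with $\chi(\lambda_j)=\chi(\lambda_0)$, and an irreducible representation with a highest weight vector $v$ of weight $\chi$ whose line has stabilizer $P_j$. Let $v^*$ be the dual vector of weight $-\chi$. Then $g\in P_j^-P_j$ if and only if $v^*(gv)\ne0$.

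Write the semisimple parts of $A_0$ and $A_j$ as $\Ad(g_0)t_0$ and $\Ad(g_j)t_j$. By continuity of $\phi_0$ and $\phi_j$, the components of lowest $\lambda$-weight of $g_0v^*$ and $g_jv$ are multiples of $\bar g_0v^*$ and $\bar g_jv$. Their weights $-\chi(\lambda_0)$ and $\chi(\lambda_j)$ add up to zero. So only these two components contribute to the nonzero number $(g_0v^*)(g_jv)$. Hence $\bar g_0^{-1}\bar g_j\in P_j^-P_j$, as required.
\end{proof}

Since $\Phi_\bc$ is polynomial in $\bc$, we also obtain a global form of \cite[Theorem 1.5]{Hir}.

\begin{cor}
Every irreducible connection of type $\bH$ is the value at $\bc=\bz$ of a family $\sum_{a,i}A_i^{(a)}(\bc)\,dz/p^{(a)}_i$ with polynomial coefficients $A_i^{(a)}(\bc)$. This family has type $\bH(\bc)$ for all $\bc\in\B$, and is irreducible on a Zariski open set containing $\{\bz\}\cup\B^\gen$.
\end{cor}

\section{A corrected form of Oshima's conjecture}
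Fix representatives of a collection $\bS$ of spectral types, and nested parabolic subgroups for them. Let $\mathcal{T}$ be the set of tuples $\bt=(t_j^{(a)})$ in $\mathfrak{t}$ with $Z_G(t_j^{(a)})=L_j^{(a)}$ and $\sum t_j^{(a)}\in\g_{\mathrm{ss}}$. It is a nonempty Zariski open subset of a vector space. A \emph{solution} for $\bt$ is a tuple with sum zero such that
\[
A_0^{(a)}\in\Ad(G)(t_0^{(a)}+J^{(a)}),\qquad A_j^{(a)}\in\Ad(G)t_j^{(a)}\quad(j\ge1).
\]
Thus $\bS^\reg$ is irreducibly realizable if and only if some $\bt\in\mathcal{T}$ has an irreducible solution. Let $\mathcal{U}(\bS)\subset\mathcal{T}$ be the set of those $\bt$ which have a transverse irreducible solution.

\begin{thm}\label{thm:crit}
The set $\mathcal{U}(\bS)$ is Zariski open. It is nonempty if and only if $\bS$ is irreducibly realizable.
\end{thm}
\begin{proof}
Parametrize the residues by $\bt$ and conjugating elements $(g_j^{(a)})\in G^N$. Irreducibility and transversality are open conditions on $\mathcal{T}\times G^N$. At an irreducible tuple the sum of the residues is a submersion $G^N\to\g_{\mathrm{ss}}$. So the transverse irreducible solutions form a variety smooth over $\mathcal{T}$, and its image is open.

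If $\nabla\in\M^\ir_\bH$, then $\Upsilon_\bc(\nabla)$ is irreducible for $\bc$ near $\bz$ and transverse for $\bc\in\B^\reg$. Hence $\mathcal{U}(\bS)\ne\emptyset$.

Conversely, let $\bt\in\mathcal{U}(\bS)$, and choose $\bc$ such that all poles are distinct. The triangular system \eqref{eq:t} determines $\bH$. The elements $H_j,\dots,H_k$ have the same span as $t_j,\dots,t_k$, so $\bH$ has type $\bS$. Also $\bc\in\B^\reg$, since $f_\alpha(c_j)=\alpha(t_j)p'_{d(\alpha)}(c_j)\ne0$ for $j\le d(\alpha)$. Assertions 2 and 3 of Theorem \ref{thm:main} give $\M_\bH^\ir\ne\emptyset$.
\end{proof}

\begin{rem}
In \cite{Hir} the $L_i$ are standard Levi subgroups and the $H_i$ are normalized to lie in certain Weyl chambers. This does not affect realizability. The normalized $\bH$ of a given type are Zariski dense, and the proof produces a nonempty Zariski open set of $\bH$ with $\M^\ir_\bH\ne\emptyset$.
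\end{rem}

\begin{prop}\label{prop:finite}
Let $G$ be simple of dimension $\delta$. If $\bS^\reg$ has at least $6\delta$ members different from $(G;0)$, then $\bS$ and $\bS^\reg$ are irreducibly realizable. Hence, up to zero terms in the canonical forms, Conjecture \ref{conj} has only finitely many exceptions for $G$.
\end{prop}
\begin{proof}
A sum of $\delta$ nonzero orbits is dense in $\g$. Indeed, let $Y$ be the closure of a partial sum, and suppose that adding a nonzero orbit $\mathcal{C}$ does not increase the dimension. As $Y$ is irreducible, $Y+A=\overline{Y+\mathcal{C}}$ for all $A\in\mathcal{C}$. So $Y$ is stable under translation by differences of elements of $\mathcal{C}$. These span $\g$, so $Y=\g$.

Take any $\bt\in\mathcal{T}$, and fix $A_0^{(a)}$ whenever $L_1^{(a)}\ne G$. Each such point also has $t_1^{(a)}\ne0$, so at least $3\delta$ nonzero residues remain. Transversality restricts each of them to a dense open subset of its orbit. Choose $\delta$ of them to form a basis of $\g$, which ensures irreducibility. Set aside two further groups of $\delta$ residues, and choose the others arbitrarily in their open sets. The possible sums of each group contain a dense open subset of $\g$. The sum of two such subsets is $\g$, so the total can be made zero. Now apply Theorem \ref{thm:crit}.
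\end{proof}

\section{Counterexamples for orthogonal groups}
In $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, a semisimple element with two double eigenvalues lies in one of the two factors. Two such elements in different factors are never transverse. This gives no counterexample for $\SO_4$, because their centralizers are not conjugate. We transport the situation to $\SO_n$, where the spectral type no longer records the factors.

A tuple in $\mathfrak{so}_n$, $n\ge3$, is irreducible if and only if it has no nonzero invariant isotropic subspace.

\subsection{A transformation of orthogonal tuples}
The construction below is a form of middle convolution \cite{Katz,DR} which preserves orthogonality. We derive it from the classical realization theory of rational matrix functions with symmetries, for which see \cite{ABGR}.

Let $V$ be a vector space with a nondegenerate symmetric form $(\,,)$. Let $A_0,\dots,A_{k+1}\in\mathfrak{so}(V)$, with $A_i$ semisimple for $i\ge1$, and put $C=\sum_{i=0}^{k+1}A_i$. For $i\ge1$ equip $W_i=\im A_i$ with the symplectic form $\Omega(A_iv,A_iv')=(A_iv,v')$. Let $W=\bigoplus_{i\ge1}W_i$, and let $\iota\colon W\to V$ be the sum of the inclusions $\iota_i$. Define $\iota^*$ by $\Omega(w,\iota^*v)=(\iota w,v)$. Then $A_i=\iota_i\iota_i^*$ and $A_0=C-\iota\iota^*$. The \emph{transfer function} of the tuple and its inverse are
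\begin{equation}\label{eq:F}
F(s)=1+\iota^*(s-C)^{-1}\iota,\qquad F(s)^{-1}=1-\iota^*(s-A_0)^{-1}\iota .
\end{equation}
We have
\begin{equation}\label{eq:sym}
\Omega(w,F(s)w')=\Omega(F(-s)w,w').
\end{equation}
The tuple is called \emph{minimal} if $\C[C]\iota W=V$, or equivalently $\C[A_0]\iota W=V$. The \emph{exponents} of $F$ at $s_0\in\C$ are the $\dim W$ integers $e_i$ such that $F=E\operatorname{diag}((s-s_0)^{e_i})E'$ with $E,E'$ regular and invertible at $s_0$.

\begin{lem}\label{lem:transfer}
Consider a minimal tuple with transfer function $F$.
\begin{enumerate}
\item The sizes of the Jordan blocks of $A_0$ with eigenvalue $s_0$ are the positive exponents of $F$ at $s_0$. Those of $C$ are the absolute values of the negative exponents.
\item For every even rational function $f$ with $f(\infty)=1$, there is a minimal tuple $(A_i^f)$ on an orthogonal space $V^f$ with transfer function $fF$. For $i\ge1$ there is an isometry $\im A_i\to\im A_i^f$ intertwining $A_i$ and $A_i^f$.
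\item If $s_0$ is not an eigenvalue of $C$, nor a zero or pole of $f$, this isometry maps $A_i\ker(A_0-s_0)$ onto $A^f_i\ker(A^f_0-s_0)$.
\item If $V$ has no nonzero proper invariant subspace, then neither has $V^f$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be any rational function with values in $\operatorname{End}W$ satisfying \eqref{eq:sym} and $F(\infty)=1$. For $w,w'\in W[s]$, let $(w,w')_F$ be the coefficient of $s^{-1}$ in the expansion of $\Omega(w(-s),F(s)w'(s))$ at infinity. This form is symmetric by \eqref{eq:sym}, multiplication by $s$ is skew for it, and its radical is $W[s]\cap F^{-1}W[s]$. Let $V_F$ be the quotient by the radical. With $C=s$ and the natural map $\iota\colon W\to V_F$, the first formula in \eqref{eq:F} holds.

If $F$ comes from a minimal tuple, the surjection $W[s]\to V$, $s^jw\mapsto C^j\iota w$, preserves the forms. So $V\cong V_F$, and the description of the radical gives assertion 1 for $C$. The same argument for $F^{-1}$, with $\sqrt{-1}\,\iota$ in place of $\iota$, gives it for $A_0$.

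For assertion 2 take $V^f=V_{fF}$, with its operator $C^f$ and its map $\iota^f$. Put $A_i^f=\iota_i^f(\iota_i^f)^*$ and $A_0^f=C^f-\iota^f(\iota^f)^*$. Since $f=1+O(s^{-2})$, we have $(\iota_i^f)^*\iota_i^f=\iota_i^*\iota_i=A_i|_{W_i}$, which is invertible and semisimple. Hence $V^f=\iota_i^fW_i\oplus\ker(\iota_i^f)^*$, the operator $A_i^f$ is semisimple, and $\iota_iw\mapsto\iota_i^fw$ is the required isometry.

If $s_0$ is not an eigenvalue of $C$, then $\iota^*$ maps $\ker(A_0-s_0)$ isomorphically onto $\ker F(s_0)$, with inverse $-(s_0-C)^{-1}\iota$. In the situation of assertion 3 the same holds on $V^f$, by assertion 1, and $\ker F(s_0)=\ker(fF)(s_0)$. Projecting to $W_i$ proves assertion 3.

Finally, let $U\subset V^f$ be invariant, and put $W'=\bigoplus_i(\iota_i^f)^*U$. Then $\iota^fW'\subset U$, so $fF$ preserves $W'$, and so does $F$. Hence $U'=\C[C]\iota W'\subset V$ satisfies $\iota^*U'\subset W'$, and is invariant. If $U'=0$, then $W'=0$ because each $\iota_i$ is injective, and $U$ is orthogonal to $\C[C^f]\iota^fW=V^f$. If $U'=V$, then $W'=W$ because each $\iota_i^*$ is surjective, and $U=V^f$.
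\end{proof}

\subsection{The spectral types}
Let $n\ge13$. We can write uniquely
\[
n=2m+r,\qquad m=4k+2e,\qquad r\in\{1,2,3,4\},\quad e\in\{1,2\},\quad k\ge1 .
\]
We consider Fuchsian connections with residues $A_0,\dots,A_{k+1},-C$ in $\mathfrak{so}_n$ of the following shapes.
\begin{itemize}
\item For $1\le j\le k$, $A_j$ is semisimple of rank $4$, with double eigenvalues $\pm a_j$.
\item $A_{k+1}$ is semisimple of rank $2e$, with simple eigenvalues $\pm b_1,\dots,\pm b_e$.
\item $A_0$ has two-dimensional eigenspaces for $\pm a_0$. On their orthogonal complement it is as in the second column of the table.
\item $C$ is semisimple, with eigenvalues $\pm\kappa$ of multiplicity $m$, and with $r$ simple eigenvalues as in the third column.
\end{itemize}
\begin{center}
\begin{tabular}{c|l|l|l}
$r$&rest of $A_0$&rest of $C$&$C'\in\mathfrak{so}_4$\\\hline
$1$&nilpotent of type $(2^{m-2},1)$&$0$&nilpotent of type $(3,1)$\\
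$2$&semisimple, eigenvalues $\pm\rho$&$\pm\kappa_1$&semisimple, $\pm\kappa_1,\pm\rho$\\
$3$&nilpotent of type $(2^{m-2},1^3)$&$0,\pm\kappa_1$&semisimple, $\pm\kappa_1,0,0$\\
$4$&semisimple, eigenvalues $\pm\rho$&$\pm\kappa_1,\pm\kappa_2$&semisimple, $\pm\kappa_1,\pm\kappa_2$
\end{tabular}
\end{center}
The last column will be used below. Note that $\dim W=m$.

The centralizer of each of $A_1,\dots,A_k$ is conjugate to $L=\GL_2\times\SO_{n-4}$. For even $n$ put $L_0=\GL_2\times\GL_{(n-4)/2}\subset L$ and $J=0$. For odd $n$ put $L_0=L$, and let $J\in\mathfrak{so}_{n-4}$ be the nilpotent element in the table. Let $\bS$ consist of
\[
(L_0\subset L_1\subset\cdots\subset L_k;J),\qquad L_1=\cdots=L_k=L,
\]
and of the regular singular types of $A_{k+1}$ and $C$. Then $\bS^\reg$ is the type of the above residues. For example, for $n=14$ the collection $\bS$ is
\[
(\GL_2\times\GL_5\subset\GL_2\times\SO_{10};0),\quad
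(\GL_1\times\SO_{12};0),\quad(\GL_6\times\GL_1;0).
\]

The eigenvalue parameters which occur are linear coordinates on $\mathcal{T}$. We call them \emph{generic} if they are linearly independent over $\mathbb{Q}$. Generic points are Zariski dense in $\mathcal{T}$. We put $b_2=0$ if $e=1$, $\rho=0$ if $n$ is odd, and
\[
f(s)=\frac{s^2-\rho^2}{s^2-\kappa^2}.
\]

The groups $P_j$ and $P_j^-$ are the stabilizers of the two isotropic planes $\Pi^+$ and $\Pi^-$ fixed by $L$. We choose signs so that $t_0$ acts on $\Pi^-$ by $a_0$, and $t_j$ acts on $\Pi^+$ by $a_j$. For $1\le j\le k$, let $\delta_j$ be the rank of the pairing between the planes $\ker(A_0-a_0)$ and $\ker(A_j-a_j)$. Then a solution is transverse if and only if all $\delta_j=2$.

The number $\delta_j$ is also the rank of the pairing between $A_j\ker(A_0-a_0)$ and $\ker(A_j-a_j)$. So for generic parameters it is unchanged by the transformations attached to $f^{\pm1}$, by Lemma \ref{lem:transfer}.

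We record what happens in dimension four, where $\C^4=\C^2\otimes\C^2$. An element with eigenvalues $\pm s_1,\pm s_2$ has components in the two factors $\mathfrak{sl}_2$ with eigenvalues $\pm(s_1+s_2)/2$ and $\pm(s_1-s_2)/2$, in some order. So a semisimple element with double eigenvalues $\pm a$ lies in one factor. Its eigenspaces have the form $l\otimes\C^2$ or $\C^2\otimes l$ for lines $l$, according to the factor. Hence $\delta_j=1$ if $A_0$ and $A_j$ lie in different factors. If they lie in the same factor, then $\delta_j=2$ when the two lines differ and $\delta_j=0$ when they agree.

\subsection{Existence of Fuchsian realizations}
\begin{prop}\label{prop:exist}
Take generic parameters and a partition $\{0,\dots,k\}=I_1\sqcup I_2$ with $0\in I_1$ and $I_2\ne\emptyset$. After changing the signs of some parameters, there is an irreducible solution with $\delta_j=2$ for $j\in I_1\setminus\{0\}$ and $\delta_j=1$ for $j\in I_2$.
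\end{prop}
\begin{proof}
As $u$ varies, the sum
$\left(\begin{smallmatrix}a&1\\0&-a\end{smallmatrix}\right)+\left(\begin{smallmatrix}b&0\\u&-b\end{smallmatrix}\right)$
meets every nonzero orbit of $\mathfrak{sl}_2$. By induction, a sum of two or more nonzero semisimple orbits of $\mathfrak{sl}_2$ contains every nonzero element. Applying this in both factors, we find $A_0',\dots,A'_{k+1}\in\mathfrak{so}_4$ with the following properties. For $j\in I_\nu$, the element $A_j'$ lies in the $\nu$-th factor and has eigenvalues $\pm a_j$. The element $A'_{k+1}$ is semisimple with eigenvalues $\pm b_1,\pm b_2$. The sum $C'$ is as in the last column of the table, where both of its components are nonzero. Replacing some $a_j$ by $-a_j$, we obtain the stated values of $\delta_j$ for this tuple.

In each factor the components have no common eigenvector, by genericity. So the Lie algebra generated by the $A_i'$ projects onto both factors. It contains a nonzero element of one factor, so it equals $\mathfrak{so}_4$. Thus $\C^4$ has no nonzero proper invariant subspace. The tuple is minimal, as $A_1'$ is invertible.

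Apply Lemma \ref{lem:transfer} with the function $f$. The new $A_1,\dots,A_{k+1}$ have the required shapes. The exponents change only at $\pm\kappa$, where they all become $-1$, and at $\pm\rho$, where they change as follows:
\[
\begin{array}{ll}
r=1:\ (-3,-1,0^{m-2})\mapsto(-1,1,2^{m-2}),\quad&r=2:\ (-1,0^{m-1})\mapsto(0,1^{m-1}),\\[2pt]
r=3:\ (-1,-1,0^{m-2})\mapsto(1,1,2^{m-2}),&r=4:\ (0^{m})\mapsto(1^{m}).
\end{array}
\]
For $r\ne3$ the new $A_0$ and $C$ therefore have the required shapes on a space of dimension $n$, which has no nonzero proper invariant subspace. For $r=3$ the space has dimension $n-1$, and we add an orthogonal line on which all residues vanish. The only nonzero proper invariant subspaces are then the two summands, which are not isotropic.

For even $n$, the $\mathrm{O}_n$-orbits of $A_0$ and $C$ each split into two $\SO_n$-orbits. We put $A_0$ in the required orbit by conjugating the whole tuple by a reflection if necessary. The two orbits for $C$ correspond to the two signs of $\kappa_1$.
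\end{proof}

\subsection{The obstruction to confluence}
\begin{prop}\label{prop:obstr}
Consider any irreducible solution for generic parameters. For $1\le j\le k$, the space $A_j\ker(A_0-a_0)$ is an isotropic plane in $\im A_j$. Moreover $\delta_j=1$ for at least one $j$.
\end{prop}
\begin{proof}
The subspace $V=\C[C]\iota W$ of $\C^n$ is invariant. So $V\cap V^\perp$ is invariant and isotropic, hence zero. On $V^\perp$ we have $A_i=0$ for $i\ge1$, and $A_0=C$. A skew operator on an orthogonal space of dimension at least two has an isotropic eigenvector. So $\dim V^\perp\le1$, and all residues vanish on $V^\perp$. For even $n$ this forces $V^\perp=0$. The restriction of the tuple to $V$ is minimal. Let $F$ be its transfer function.

By Lemma \ref{lem:transfer}, all $m$ exponents of $F$ at $\pm\kappa$ are $-1$. The exponents at $\pm\rho$ are $(1^m)$ if $r=4$, and $(0,1^{m-1})$ if $r=2$. If $r=1$, they are $(-1,1,2^{m-2})$ or $(0,0,2^{m-2})$, according as $\dim V^\perp$ is $0$ or $1$. If $r=3$, then $V^\perp=0$ would require $m+2$ nonzero exponents at $0$. So $\dim V^\perp=1$, and the exponents are $(1,1,2^{m-2})$.

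In every case the only positive exponents of $f^{-1}F$ are two exponents $1$ at each of $\pm a_0$. So the tuple $(A_i')$ with transfer function $f^{-1}F$ acts on a space of dimension four, and $A_0'$ is semisimple with double eigenvalues $\pm a_0$. The negative exponents show that its sum $C'$ has eigenvalues $\pm s_1,\pm s_2$, where
\[
(s_1,s_2)=(0,0),\ (\kappa_1,\rho),\ (\kappa_1,0),\ (\kappa_1,\kappa_2)\qquad\text{for }r=1,2,3,4 .
\]
For $1\le j\le k$, the operator $A_j'$ is skew with square $a_j^2$, so it is a similitude. Hence $A_j'\ker(A_0'-a_0)$ is an isotropic plane, and Lemma \ref{lem:transfer} gives the first assertion.

Suppose that no $\delta_j$ equals $1$. Then $A'_0,\dots,A'_k$ lie in the same factor $\mathfrak{sl}_2$. So $C'$ and $A'_{k+1}$ have the same component in the other factor. This gives $s_1\pm s_2=\pm b_1\pm b_2$ for some signs, contrary to genericity.
\end{proof}

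\begin{proof}[Proof of Theorem \ref{thm:counter}]
By Proposition \ref{prop:exist}, $\bS^\reg$ is irreducibly realizable. By Proposition \ref{prop:obstr}, the Zariski open set $\mathcal{U}(\bS)$ contains no generic point, so it is empty. By Theorem \ref{thm:crit}, $\bS$ is not irreducibly realizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
For $n\ge21$ we have $k\ge2$. Let $\bS'$ be obtained from $\bS$ by splitting the irregular type into $(L_0\subset\cdots\subset L_{k-1};J)$ and $(L_k;0)$. It has the same finest unfolding and the same space $\mathcal{T}$. Transversality now means $\delta_1=\cdots=\delta_{k-1}=2$. Proposition \ref{prop:exist} with $I_2=\{k\}$ shows that $\mathcal{U}(\bS')\ne\emptyset$.

Choose generic parameters all of whose sign changes lie in $\mathcal{U}(\bS')$. Proposition \ref{prop:exist} with $1\in I_2$ gives a point $\bt\in\mathcal{U}(\bS')$ which also has an irreducible solution with $\delta_1=1$. As in the proof of Theorem \ref{thm:crit}, take $\bH$ of type $\bS'$ and $\bc\in\B^\reg$ which give this $\bt$.

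By Proposition \ref{prop:obstr}, at every point of $\M^\ir_{\bH(\bc)}$ the spaces $A_1\ker(A_0-a_0)$ and $\ker(A_1-a_1)$ are maximal isotropic subspaces of the four-dimensional orthogonal space $\im A_1$. They vary continuously, and their intersection has dimension $2-\delta_1$. The parity of this dimension is constant in connected families. So $\delta_1=1$ on a whole connected component, and this component contains no transverse connection.
\end{proof}

\end{document}
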